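\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}

\title{Geometric overlap from local spectral expansion via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Oppenheim proved that a simplicial complex with good enough local spectral expansion (two-sided, or one-sided if the complex is partite) has the geometric overlap property. We give a short, self-contained proof. It moves the vertices to radial isotropic position and estimates the second moment of one determinant. Pach's selection theorem is not needed, and neither are the topological and combinatorial tools behind it. We also include short proofs of the accompanying theorems on cohomology, Laplacian spectral gaps, Cheeger-type inequalities and mixing.

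\section{Introduction}

A connected graph is a spectral expander if the nonzero eigenvalues of its normalized Laplacian are bounded away from $0$. However the vertices of an expander are placed on the real line, a fixed fraction of the edges pass through one point, namely a weighted median. Gromov \cite{Grom} introduced the corresponding property in higher dimensions: an $n$-dimensional complex has \emph{geometric overlap} if, however its vertices are placed in $\R^n$, a fixed fraction of its $n$-simplices share a point.

In \cite{Opp14}, later published as \cite{OppI,OppII}, Oppenheim proposed a notion of expansion that can be checked on small graphs. For a simplex $\tau$ of a complex $X$, the link $X_\tau$ consists of the simplices $\sigma$ that are disjoint from $\tau$ and satisfy $\sigma\cup\tau\in X$. In particular $X_\emptyset=X$.

\begin{definition}
Let $n\geq1$ and $\frac{n-1}{n}<\lambda\leq\kappa\leq2$. A finite pure $n$-dimensional complex has \emph{$(\lambda,\kappa)$-local spectral expansion} if all its links of positive dimension, including the complex itself, are connected, and the nonzero Laplacian eigenvalues of its $1$-dimensional links lie in $[\lambda,\kappa]$. The choice $\kappa=2$ imposes no upper bound and gives the one-sided notion.
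\end{definition}

From this hypothesis \cite{Opp14} derives:
\begin{enumerate}
\item vanishing of real cohomology and spectral gaps for all the Laplacians;
\item Cheeger-type inequalities;
\item mixing, for two-sided and for partite expanders;
\item geometric overlap, in the same two cases.
\end{enumerate}
The first item is recalled there from earlier work of the same author. The last builds on the first and the third, and yields a conjecture of Lubotzky on affine buildings. We take the last as the main theorem, and it is there that our argument is new. We prove all four.

The proofs of the main theorem known to us follow the scheme of \cite{FGLNP,Par}, which combines mixing with a point selection theorem. Both \cite{Opp14} and its streamlined version \cite{OppII} use Pach's theorem \cite{Pach}. The proof of that theorem, carried out with weights in \cite[Appendix]{Opp14}, needs a colored selection theorem proved by topology \cite{Kara}, a weak hypergraph regularity lemma, repeated ham sandwich cuts, and a transversal criterion for separated convex sets. Heavy vertices require separate treatment. Later work simplified the spectral and mixing steps \cite{DD,AP,CL} and brought the overlap constant close to that of the complete complex \cite{DH}, but a selection theorem remained an input.

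We use none of these geometric tools. Lift the vertices to rays in $\R^{n+1}$, so that simplices become cones. Overlap of cones is invariant under linear maps, so we may take the unit vectors along the rays to be isotropic. A cone generated by unit vectors meets the unit ball in volume at least $|\det|/(n+1)!$. It therefore suffices to bound $\E\det^2$ from below. This is the expectation of a polynomial, and expansion lets us compute it, up to a small error, as though the vertices of a random simplex were independent.

\medskip
\noindent\textbf{Structure of this paper.} Section 2 states the results and attributes the ingredients. Section 3 fixes notation. Sections 4, 5 and 6 treat spectral gaps, Cheeger-type inequalities and mixing. Section 7 proves the main theorem; from Sections 4--6 it needs only Corollary \ref{descent} and Lemma \ref{decouple}. Section 8 gives two examples.

\section{Overview of main results}

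Throughout, $X$ is $n$-dimensional and has $(\lambda,\kappa)$-local spectral expansion, and $X^{(k)}$ is its set of $k$-simplices. We allow any positive weight $m$ on $X^{(n)}$, constant weights giving the unweighted case. Extend $m$ downwards by
\[
m(\tau)=\sum_{\sigma\in X^{(k+1)},\ \sigma\supset\tau}m(\sigma),\qquad \tau\in X^{(k)},
\]
and give $X_\tau$ the weight $\sigma\mapsto m(\tau\cup\sigma)$. The weight of a set of simplices is the sum of their weights. We scale $m$ so that $m(X^{(0)})=1$. For disjoint sets of vertices $U_0,\dots,U_k$, let $m(U_0,\dots,U_k)$ be the weight of the set of $k$-simplices having one vertex in each $U_i$.

Put $f(t)=2-1/t$ and, with powers denoting iteration,
\[
\lambda_k=f^{n-1-k}(\lambda),\qquad \kappa_k=f^{n-1-k}(\kappa),\qquad 0\leq k\leq n-1.
\]
The function $f$ is increasing and maps $\frac{k+1}{k+2}$ to $\frac{k}{k+1}$, so $\kappa_k\geq\lambda_k>\frac{k}{k+1}$. Also $\lambda_k\to1$ as $\lambda\to1$, and $\kappa_k\to1$ as $\kappa\to1$.

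\subsection{Cohomology and spectral gaps}

The Laplacians $\Delta_k^\pm$ are defined in Section 3.

\begin{theorem}[{\cite[Theorems 2.1 and 5.8]{Opp14}}]\label{spectral}
For $0\leq k\leq n-1$ we have $\widetilde H^k(X,\R)=0$ and $C^k(X,\R)=\ker\Delta_k^+\oplus\ker\Delta_k^-$. The nonzero eigenvalues of $\Delta_k^+$ and of $\Delta_{k+1}^-$ lie in
\[
[(k+1)\lambda_k-k,\ (k+1)\kappa_k-k].
\]
\end{theorem}

\begin{remark}
Our proof is Garland's method \cite{Gar,BS} in probabilistic notation. The saving here is modest: we read Oppenheim's descent of spectral gaps off the degree $1$ case of Garland's inequality, so that one computation replaces two. That the two estimates agree is noted in \cite[Remark 5.9]{Opp14}. A different proof of one-sided descent appears in \cite{CL}.
\end{remark}

\subsection{Cheeger-type inequalities}

Let $0\leq k\leq n-1$, and let $U_0,\dots,U_k$ be disjoint sets of vertices. Assume that the set $T$ of $k$-simplices with one vertex in each $U_i$ is nonempty. Let $U_{k+1}$ consist of the remaining vertices, and put
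\[
h_{out}=m(U_0,\dots,U_{k+1})/m(T).
\]
Consider the stationary walk on $X^{(k-1)}$ which, from $\tau$, picks a $k$-simplex $\sigma\supset\tau$ with probability $m(\sigma)/m(\tau)$ and moves to another $(k-1)$-face of $\sigma$, chosen uniformly. (For $k=0$ it stays at $\emptyset$.) Let $h_{inner}$ be the probability that the second simplex picked is in $T$, given that the first is.

\begin{theorem}[{\cite[Theorem 2.3]{Opp14}}]\label{cheeger}
Let $\varepsilon_k=\lambda_k-\frac{k}{k+1}$. For all $U_0,\dots,U_k$ as above,
\[
\Big(\frac{k}{k+1}+\varepsilon_k\Big)h_{inner}+\frac{1}{k+1}h_{out}\geq\varepsilon_k .
\]
In the notation of \cite{Opp14}, this says that $h^k(X)\geq\varepsilon_k$.
\end{theorem}

\subsection{Mixing and geometric overlap}

The complex is \emph{partite} if its vertices split into sides $S_0,\dots,S_n$ so that every $n$-simplex has one vertex in each side. We treat the general case and the partite case together, setting
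\[
\rho_k=\begin{cases}\max\{|1-\lambda_k|,|1-\kappa_k|\}&\text{in the general case,}\\ (n-k)\,|1-\lambda_k|&\text{in the partite case,}\end{cases}
\qquad \rho=\Big(\sum_{k=0}^{n-1}\rho_k^2\Big)^{1/2}.
\]
Thus $\rho$ is continuous in the parameters. It tends to $0$ as $(\lambda,\kappa)\to(1,1)$ in the general case, and as $\lambda\to1$ in the partite case.

\begin{theorem}[{\cite[Theorems 2.6 and 2.10]{Opp14}}]\label{mixing}
Let $1\leq l\leq n$ and let $U_0,\dots,U_l$ be disjoint sets of vertices. In the general case put $\pi_i=m(U_i)$ and $p=m(U_0,\dots,U_l)$. In the partite case assume $U_i\subseteq S_i$, and put $\pi_i=m(U_i)/m(S_i)$ and $p=\frac{(n+1)!}{(n-l)!}\,m(U_0,\dots,U_l)$. Then
\[
|p-\pi_0\cdots\pi_l|\leq l\rho\min_{i<j}\sqrt{\pi_i\pi_j}\leq l\rho\,(\pi_0\cdots\pi_l)^{\frac1{l+1}} .
\]
\end{theorem}

\begin{remark}
In the general case this is the statement of \cite{Opp14} with $\mathcal A_l=1$ and $\mathcal E_l=l\rho$. The estimate behind it, Lemma \ref{decouple}, is a known bound for complement and colored walks \cite{DD,GLL,AP}. Deriving mixing from such a bound is due to Dikstein and Dinur \cite{DD}.
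\end{remark}

We say that $X$ has \emph{$\varepsilon$-geometric overlap} if for every map $\psi:X^{(0)}\to\R^n$ some point $O\in\R^n$ satisfies
\[
m\big(\{\sigma\in X^{(n)}:O\in\conv\psi(\sigma)\}\big)\geq\varepsilon\, m(X^{(n)}).
\]
Let $\beta_n$ be the volume of the unit ball of $\R^{n+1}$.

\begin{theorem}[{Main theorem; \cite[Theorems 2.8 and 2.12]{Opp14}}]\label{main}
There is a constant $c_n>0$, depending only on $n$, such that in both cases $X$ has $\varepsilon$-geometric overlap with
\[
\varepsilon=\frac{c_n-n\rho}{(n+1)!\,\beta_n}.
\]
In particular, $\varepsilon$ is continuous in the parameters. It is positive when $\lambda$ and $\kappa$ are close enough to $1$, and in the partite case when $\lambda$ is close enough to $1$.
\end{theorem}

\begin{remark}
The two ingredients of Section 7 are known in other contexts. Radial isotropic position goes back to Tyler \cite{Tyl}, Barthe \cite{Barthe} and Forster \cite{For}, and the improvement step in Lemma \ref{isotropic} is the usual iteration for reaching it. Lemma \ref{positive} is the positivity of the mixed discriminant on doubly stochastic tuples \cite{Bap,GS}, a consequence of Rado's theorem \cite{Rado}. We prove both lemmas in full. The contribution of this paper is their use to prove overlap, which we have not seen elsewhere. Solid angles were used in the opposite direction, to bound Pach's constant from above, in \cite{KKPPT}.
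\end{remark}

\section{Framework}

\subsection{The random simplex}

Choose vertices $x_0,\dots,x_n$ one after another: if the vertices chosen so far form the simplex $\tau$, the next one is $v\in X_\tau^{(0)}$ with probability $m(\tau\cup\{v\})/m(\tau)$. Then $(x_0,\dots,x_k)$ equals a given ordered $k$-simplex $\sigma$ with probability $m(\sigma)$. Hence the law of $(x_0,\dots,x_n)$ is invariant under permutations, and the underlying $n$-simplex is distributed proportionally to $m$. Given $(x_0,\dots,x_{k-1})=\tau$, the remaining vertices form the random simplex of $X_\tau$.

\subsection{Forms and Laplacians}

Let $C^k(X,\R)$ be the space of antisymmetric functions on ordered $k$-simplices, with $C^{-1}(X,\R)=\R$ and
\[
\|\phi\|^2=\sum_{\sigma\in X^{(k)}}m(\sigma)\phi(\sigma)^2=\frac{\E\,\phi(x_0,\dots,x_k)^2}{(k+1)!}.
\]
The differential is $d\phi(v_0,\dots,v_{k+1})=\sum_i(-1)^i\phi(v_0,\dots,\widehat{v_i},\dots,v_{k+1})$. By permutation invariance its adjoint is
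\[
\delta\phi(x_1,\dots,x_k)=\E\,[\,\phi(x_0,\dots,x_k)\mid x_1,\dots,x_k\,].
\]
On $C^k(X,\R)$ put $\Delta_k^+=\delta d$ and $\Delta_k^-=d\delta$. In degree $0$ we get the graph Laplacian, $\Delta_0^+g(v)=g(v)-\E[g(x_1)\mid x_0=v]$.

By the \emph{spectrum of a link} we mean the set of nonzero eigenvalues of its $\Delta_0^+$. Let $\tau$ have $k\leq n-1$ vertices, and let the spectrum of $X_\tau$ lie in $[a,b]$. Since $X_\tau$ is connected, conditionally on $(x_0,\dots,x_{k-1})=\tau$ every function $g$ satisfies
\begin{equation}\label{link}
a\Var g(x_k)\leq \E\,g(x_k)^2-\E\,g(x_k)g(x_{k+1})\leq b\Var g(x_k).
\end{equation}

\section{Laplacian spectral gaps}

\begin{proposition}\label{garland}
Let $0\leq k\leq n-1$, and suppose that the links of all simplices with $k$ vertices have spectrum in $[a,b]$. Then every $\phi\in C^k(X,\R)$ satisfies
\[
a\big((k+1)\|\phi\|^2-\|\delta\phi\|^2\big)\leq\|d\phi\|^2+k\|\phi\|^2\leq b\big((k+1)\|\phi\|^2-\|\delta\phi\|^2\big).
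\]
\end{proposition}

\begin{proof}
Write $\tau=(x_0,\dots,x_{k-1})$ and
\[
A=\E\,\phi(\tau,x_k)^2,\qquad B=\E\,\phi(\tau,x_k)\phi(\tau,x_{k+1}),\qquad C=\E\big(\E[\phi(\tau,x_k)\mid\tau]^2\big).
\]
Then $A=(k+1)!\|\phi\|^2$ and $C=k!\|\delta\phi\|^2$. Expand $\E\,d\phi(x_0,\dots,x_{k+1})^2$. Each of the $k+2$ squares contributes $A$. By antisymmetry and permutation invariance, each of the $(k+2)(k+1)$ cross terms contributes $-B$. Hence $(k+1)!\|d\phi\|^2=A-(k+1)B$, which gives $A-B=k!\,(\|d\phi\|^2+k\|\phi\|^2)$. Averaging \eqref{link} for $g=\phi(\tau,\cdot)$ over $\tau$ yields $a(A-C)\leq A-B\leq b(A-C)$. Divide by $k!$.
\end{proof}

\begin{corollary}\label{descent}
If $\tau$ has $k\leq n-1$ vertices, the spectrum of $X_\tau$ lies in $[\lambda_k,\kappa_k]$.
\end{corollary}

\begin{proof}
We use downward induction on $k$, the case $k=n-1$ being the hypothesis. Let $g$ be an eigenfunction on $X_\tau$ with eigenvalue $\mu>0$. The $1$-form $\phi=dg$ is nonzero, $d\phi=0$, and $\|\delta\phi\|^2=\mu\|\phi\|^2$. Proposition \ref{garland}, applied to $X_\tau$ in degree $1$, gives
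\begin{equation}\label{step}
\lambda_{k+1}(2-\mu)\leq1\leq\kappa_{k+1}(2-\mu),
\end{equation}
that is, $f(\lambda_{k+1})\leq\mu\leq f(\kappa_{k+1})$.
\end{proof}

\begin{remark}
A reader who wants only Theorem \ref{main} can avoid forms, as in the original proof of descent. Scale $g$ to have variance $1$ on $X_\tau$, and average \eqref{link} over the links of the vertices of $X_\tau$. The middle term averages to $\mu$ and the variance to $1-(1-\mu)^2=\mu(2-\mu)$. This gives \eqref{step}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{spectral}]
By the proposition and its corollary, every $k$-form $\phi\in\ker\delta$ satisfies
\[
((k+1)\lambda_k-k)\|\phi\|^2\leq\|d\phi\|^2\leq((k+1)\kappa_k-k)\|\phi\|^2 .
\]
The left coefficient is positive, so $\ker d$ meets $\ker\delta=(\im d)^\perp$ only in $0$. Since $\im d\subseteq\ker d$, these two spaces are equal, and $\widetilde H^k(X,\R)=0$. It follows that $\ker\Delta_k^-=\ker\delta$ is the orthogonal complement of $\ker\Delta_k^+=\ker d$. The display therefore bounds all nonzero eigenvalues of $\Delta_k^+=\delta d$, and $\Delta_{k+1}^-=d\delta$ has the same nonzero eigenvalues.
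\end{proof}

\section{High order Cheeger-type inequalities}

We test Proposition \ref{garland} on the same form as in \cite{Opp14}.

\begin{proof}[Proof of Theorem \ref{cheeger}]
Let $\chi(v_0,\dots,v_k)=\det(1_{U_j}(v_i))_{0\leq i,j\leq k}$. This form is $\pm1$ on $T$ and $0$ elsewhere, so $\|\chi\|^2=m(T)$. By Laplace expansion, $d\chi$ is the determinant with columns $1,1_{U_0},\dots,1_{U_k}$. Subtracting the other columns turns the first into $1_{U_{k+1}}$. Hence $\|d\chi\|^2=h_{out}\|\chi\|^2$.

For $\tau\in X^{(k-1)}$, all nonzero terms in the average $\delta\chi(\tau)$ have the same sign. So $q(\tau)=|\delta\chi(\tau)|$ is the probability that the walk at $\tau$ picks a simplex of $T$. The walk is reversible with respect to $m$, and conditioning on its position after one step gives
\[
h_{inner}=\frac{\sum_\tau m(\tau)q(\tau)^2}{\sum_\tau m(\tau)q(\tau)}=\frac{\|\delta\chi\|^2}{(k+1)\|\chi\|^2}.
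\]
The lower bound in Proposition \ref{garland} now reads $(k+1)\lambda_k(1-h_{inner})\leq h_{out}+k$, which rearranges to the claim.
\end{proof}

\section{Mixing}

In the general case let $y=(y_0,\dots,y_n)$ be $(x_0,\dots,x_n)$. In the partite case let $y$ be the same simplex, ordered so that $y_i\in S_i$. The next lemma says that each $y_l$ is nearly independent of its predecessors.

\begin{lemma}\label{decouple}
Let $1\leq l\leq n$. Let $F=F(y_0,\dots,y_{l-1})$ and $G=G(y_l)$ take values in a Euclidean space. Then
\[
|\E\langle F,G\rangle-\langle\E F,\E G\rangle|\leq\rho\,\big(\E|F|^2\;\E|G|^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $0\leq k<l$ and condition on $(y_0,\dots,y_{k-1})=\tau$. We claim that real functions $g(y_k)$ and $h(y_l)$ of mean $0$ and variance $1$ satisfy $\E\,gh\leq\rho_k$.

In the general case $(y_k,y_l)$ is the random edge of $X_\tau$. By Corollary \ref{descent}, the operator $I-\Delta_0^+$ of $X_\tau$ has norm at most $\rho_k$ on functions of mean $0$, and the claim follows.

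In the partite case $X_\tau$ has $r=n+1-k$ sides, and its random edge $(v,v')$ is a uniformly chosen ordered pair of distinct entries of $(y_k,\dots,y_n)$. Let $w$ equal $g$ on $S_k$, $h$ on $S_l$, and $0$ elsewhere. It has mean $0$, so Corollary \ref{descent} gives
\[
\frac{2\,\E\,gh}{r(r-1)}=\E\,w(v)w(v')\leq(1-\lambda_k)\,\E\,w(v)^2=\frac{2(1-\lambda_k)}{r}.
\]
This proves the claim.

Now remove the conditioning, and put $G_k=\E[G\mid y_0,\dots,y_{k-1}]$ and $Z_k=G_{k+1}-G_k$. Suppose first that $G$ is real. Given $y_0,\dots,y_{k-1}$, the increment $Z_k$ is a function of $y_k$ of mean $0$, and its variance equals its covariance with $G$. By the claim, its conditional variance is at most $\rho_k^2$ times that of $G$. Thus $\E|Z_k|^2\leq\rho_k^2\,\E|G|^2$, and summing over coordinates extends this to vector-valued $G$. The increments are orthogonal, so $\E|G_l-\E G|^2\leq\rho^2\,\E|G|^2$. Finally,
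\[
\E\langle F,G\rangle-\langle\E F,\E G\rangle=\E\langle F,G_l-\E G\rangle,
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixing}]
Let $p_j=\Prob(y_0\in U_0,\dots,y_j\in U_j)$. In both cases $\pi_j=\Prob(y_j\in U_j)$ and $p=p_l$. Lemma \ref{decouple}, applied to indicator functions, gives $|p_j-p_{j-1}\pi_j|\leq\rho\sqrt{\pi_0\pi_j}$. Therefore
\[
|p-\pi_0\cdots\pi_l|\leq\sum_{j=1}^l|p_j-p_{j-1}\pi_j|\,\pi_{j+1}\cdots\pi_l\leq l\rho\sqrt{\pi_0\pi_l}.
\]
By relabeling the sets, and the sides if there are any, we may replace $(0,l)$ by any pair of indices. The minimum of $\sqrt{\pi_i\pi_j}$ over pairs is at most the geometric mean of these numbers, which is $(\pi_0\cdots\pi_l)^{1/(l+1)}$.
\end{proof}

\section{Geometric overlap property}

Fix $\psi:X^{(0)}\to\R^n$ and let
\[
\alpha=\max_{O\in\R^n}\Prob\big(O\in\conv\{\psi(y_0),\dots,\psi(y_n)\}\big).
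\]
We must show that $\alpha\geq\varepsilon$. A \emph{configuration} is a map $u$ from $X^{(0)}$ to the unit sphere of $\R^{n+1}$. We write $u(y)$ for the square matrix with columns $u(y_0),\dots,u(y_n)$. Hadamard's inequality gives $|\det u(y)|\leq1$.

\subsection{Isotropic position}

\begin{lemma}\label{isotropic}
There is a configuration $u$ such that
\[
\sum_{i=0}^n\E\,u(y_i)u(y_i)^{\mathsf T}=I\qquad\text{and}\qquad \E\,|\det u(y)|\leq(n+1)!\,\beta_n\,\alpha .
\]
\end{lemma}

\begin{proof}
Closed simplices with empty intersection still have empty intersection after their vertices are moved slightly. So a small perturbation of $\psi$ does not increase $\alpha$, and we may assume that $\psi$ maps every $n$-simplex to affinely independent points.

Let $K_u(y)$ be the interior of the cone generated by the columns of $u(y)$. Thus $z\in K_u(y)$ means that $u(y)$ is invertible and $u(y)^{-1}z$ has positive coordinates. Let $\mathcal U$ be the set of configurations satisfying
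\begin{equation}\label{depth}
\Prob(z\in K_u(y))\leq\alpha\qquad\text{for every }z\in\R^{n+1}.
\end{equation}
The simplex with vertices $0,u(y_0),\dots,u(y_n)$ has volume $|\det u(y)|/(n+1)!$, and its interior lies both in $K_u(y)$ and in the unit ball. Integrating \eqref{depth} over that ball shows that every $u\in\mathcal U$ satisfies the inequality of the lemma.

The set $\mathcal U$ is compact, because $z\in K_u(y)$ is an open condition on $u$ and $y$ takes finitely many values. It is preserved by $u\mapsto Lu/|Lu|$ for every invertible matrix $L$. It contains the configuration $(\psi,1)/|(\psi,1)|$, for which $\det u(y)$ never vanishes. Hence the continuous function
\[
\Phi:\mathcal U\to[-\infty,0],\qquad \Phi(u)=\E\log\big(\det u(y)\big)^2,
\]
attains a finite maximum at some $u$.

For this $u$, the matrix $M=\sum_i\E\,u(y_i)u(y_i)^{\mathsf T}=\E\,u(y)u(y)^{\mathsf T}$ is positive definite and has trace $n+1$. Compare $u$ with $u'=M^{-1/2}u/|M^{-1/2}u|$. Using $\log t\leq t-1$, we get
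\begin{align*}
0\leq\Phi(u)-\Phi(u')&=\log\det M+\sum_i\E\log\big(u(y_i)^{\mathsf T}M^{-1}u(y_i)\big)\\
&\leq\log\det M+\tr(M^{-1}M)-(n+1)=\log\det M .
\end{align*}
The eigenvalues of $M$ thus have arithmetic mean $1$ and geometric mean at least $1$. This forces $M=I$.
\end{proof}

\subsection{Independent vectors}

\begin{lemma}\label{positive}
There is $c_n>0$ such that any independent random unit vectors $z_0,\dots,z_n\in\R^{n+1}$ with $\sum_i\E\,z_iz_i^{\mathsf T}=I$ satisfy $\E\det(z_0,\dots,z_n)^2\geq c_n$.
\end{lemma}

\begin{proof}
Put $A_i=\E\,z_iz_i^{\mathsf T}$. Expanding the determinant as a sum over permutations gives
\begin{equation}\label{mixeddisc}
\E\det(z_0,\dots,z_n)^2=\sum_{s,t}\sgn(s)\sgn(t)\prod_{i=0}^nA_i(s(i),t(i))=:D(A_0,\dots,A_n).
\end{equation}
The tuples of positive semidefinite matrices with $\tr A_i=1$ and $\sum_iA_i=I$ form a compact set. It therefore suffices to show that the polynomial $D$ is positive at every such tuple.

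Let $B_i$ be an orthonormal basis of $\im A_i$ consisting of eigenvectors. To evaluate $D$, we may draw $z_i$ from $B_i$ with the eigenvalues as probabilities. So we need only find linearly independent vectors $b_0\in B_0,\dots,b_n\in B_n$. For $J\subseteq\{0,\dots,n\}$, the matrix $\sum_{j\in J}A_j$ has trace $|J|$ and eigenvalues at most $1$, so its rank is at least $|J|$. Hence
\begin{equation}\label{hall}
\dim\operatorname{span}\bigcup_{j\in J}B_j\geq|J|\qquad\text{for all }J.
\end{equation}

This is Rado's condition, and we recall the standard argument that it suffices. Delete vectors from the sets $B_i$ for as long as \eqref{hall} stays true. Suppose that some $B_i$ still contains two distinct vectors $e_1,e_2$. Since neither can be deleted, for $\nu=1,2$ there is a set $J_\nu\not\ni i$ such that the span $W_\nu$ of $(B_i\setminus\{e_\nu\})\cup\bigcup_{j\in J_\nu}B_j$ has dimension at most $|J_\nu|$. Applying \eqref{hall} to $J_1\cup J_2\cup\{i\}$ and to $J_1\cap J_2$ gives
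\[
|J_1|+|J_2|\geq\dim(W_1+W_2)+\dim(W_1\cap W_2)\geq|J_1\cup J_2|+1+|J_1\cap J_2|,
\]
which is impossible. So each $B_i$ is now a single vector, and these vectors are independent by \eqref{hall}.
\end{proof}

\subsection{From expansion to overlap}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u$ from Lemma \ref{isotropic}. Let $z_1,\dots,z_n$ be independent of each other and of $y$, with $z_i$ distributed as $u(y_i)$. Put
\[
H_l=\E\det\big(u(y_0),\dots,u(y_l),z_{l+1},\dots,z_n\big)^2,\qquad 0\leq l\leq n.
\]
Lemma \ref{positive} gives $H_0\geq c_n$.

To compare $H_l$ with $H_{l-1}$, fix $z_{l+1},\dots,z_n$. As a function of its $l$-th column $v$, the determinant is $\langle w,v\rangle$, where $w$ depends only on $y_0,\dots,y_{l-1}$ and $|w|\leq1$ by Hadamard's inequality. The matrices $F=ww^{\mathsf T}$ and $G=u(y_l)u(y_l)^{\mathsf T}$ have Hilbert--Schmidt norm at most $1$. The conditional versions of $H_l$ and $H_{l-1}$ are $\E\langle F,G\rangle$ and $\langle\E F,\E G\rangle$. So Lemma \ref{decouple} gives $H_l\geq H_{l-1}-\rho$. Altogether,
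\[
c_n-n\rho\leq H_n=\E\big(\det u(y)\big)^2\leq\E\,|\det u(y)|\leq(n+1)!\,\beta_n\,\alpha .\qedhere
\]
\end{proof}

\begin{remark}\label{constants}
In the general case Rado's argument is not needed. The $y_i$ have a common law, so $A_i=I/(n+1)$, and \eqref{mixeddisc} gives $H_0=(n+1)!/(n+1)^{n+1}$ directly.

For an explicit constant in the partite case one may quote a theorem of Gurvits \cite{Gur}: positive semidefinite matrices of order $n+1$ with $\tr A_i=1$ and $\sum_iA_i=I$ satisfy $D(A_0,\dots,A_n)\geq(n+1)!/(n+1)^{n+1}$. So this number can serve as $c_n$ in both cases. As $\rho\to0$, the overlap constant then tends to
\[
\frac1{(n+1)^{n+1}\beta_n}\geq(2n+2)^{-(n+1)}.
\]
The limiting constants obtained in \cite[Section 9]{Opp14} are smaller, being at most $2^{-(n+1)(1+n2^n)}$.
\end{remark}

\section{Examples}

\subsection{Quotients of buildings}

Let $n\geq2$. The $1$-dimensional links of a locally finite $n$-dimensional affine building are generalized polygons, whose spectral gaps tend to $1$ as the thickness grows; see \cite[Section 10]{Opp14}. Theorem \ref{main} therefore recovers the application given there. For large thickness, the finite partite quotients that have the same links as the building have geometric overlap with a constant depending only on $n$.

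\subsection{Complete partite complexes}

Let $\mu_0,\dots,\mu_n$ be finitely supported probability measures on $\R^n$. Form the complete partite complex on disjoint copies of their supports, with the product weight. Its $1$-dimensional links have spectrum in $\{1,2\}$, so $\rho=0$. By Theorem \ref{main}, some point lies in the simplex spanned by independent samples of $\mu_0,\dots,\mu_n$ with probability at least $c_n/((n+1)!\,\beta_n)$. Up to the value of the constant, this is Karasev's theorem \cite{Kara} for such measures. Thus the selection theorem from which the geometric part of \cite{Opp14} starts is here a special case of the conclusion.

\end{document}
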